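\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[a4paper, hmargin=2.6cm, vmargin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Hole}{{\rm Hole}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Hole probability for zeroes of Gaussian Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(\xi_n)$ be independent standard complex Gaussian random variables. For every $\sigma\le 1$ we find the logarithmic asymptotics, with the exact constant, of the probability that the Dirichlet polynomial
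\[
F_N(s)=\sum_{n\le N}\xi_n n^{-s}
\]
has no zeroes in the half-plane $\{\re s>\sigma\}$. There are transitions at $\sigma=\frac12$ and at $\sigma=1$, and for $\sigma<\frac12$ the answer is expressed through Dickman's function. For the infinite series we find the corresponding asymptotics as $\sigma\downarrow1$, and the exponent which governs long zero-free regions in the critical strip. We also determine, up to a bounded factor, the volume radius of the set of Dirichlet polynomials of length $N$ bounded by one.
\end{abstract}

\section{Introduction}

The probability that a random analytic function has no zeroes in a large region, known as the hole probability, measures how rigid its zero set is. For Gaussian Taylor series it has been studied in detail~\cite{ST,PV,Nishry,BNPS}. For Dirichlet series, where zero-free regions are a central theme of the deterministic theory, the corresponding problem has, to our knowledge, not been treated.

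We consider the Gaussian Dirichlet series and its partial sums,
\[
F(s)=F_\infty(s)=\sum_{n\ge1}\xi_n n^{-s},\qquad F_N(s)=\sum_{n\le N}\xi_n n^{-s},
\]
where the $\xi_n$ are independent, each with density $\frac1\pi e^{-|w|^2}$ on $\bC$. Almost surely, $F$ is analytic for $\re s>\frac12$. Its covariance is $\bE[F(s)\overline{F(s')}]=\zeta(s+\bar s')$, where $\zeta$ is Riemann's zeta-function. The event we study is
\[
\Hole_N(\sigma)=\bigl\{F_N(s)\ne0\ \text{ whenever }\re s>\sigma\bigr\},\qquad N\le\infty .
\]
The half-plane is unbounded and $F_N$ is almost periodic. For this reason the question concerns a function of many complex variables, one for each prime, and the answer depends on how the integers factorize.

\subsection{The main results}

Let $\rho$ be Dickman's function, so that $\rho(1/u)$ is the limiting proportion of integers $n\le N$ having no prime factor larger than $N^u$. We agree that $\rho(1/u)=0$ for $u\le0$, and put
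\[
\kappa(\sigma)=\int_{2\sigma}^1\bigl(1-\rho(1/u)\bigr)\dd u,\qquad
\beta(\sigma)=\frac{\sqrt\pi}2\int_0^1x^{-\sigma}\Bigl(\sum_{m\le1/x}m^{-2\sigma}\Bigr)^{1/2}\dd x .
\]
The first quantity is positive for $\sigma<\frac12$, and the second is finite for $\sigma<1$.

\begin{theorem}\label{thm:main}
Suppose that $\sigma$ is fixed and that $N\to\infty$. Then,

\smallskip\noindent{\rm (i)} for $\sigma<\frac12$,
\[
-\log\bP[\Hole_N(\sigma)]=\kappa(\sigma)\,N\log N+O(N)\,;
\]
{\rm (ii)} for $\frac12\le\sigma<1$,
\[
-\log\bP[\Hole_N(\sigma)]=\bigl(\beta(\sigma)^2+o(1)\bigr)\,\frac{N^{2-2\sigma}}{\log^2N}\,;
\]
{\rm (iii)} for $\sigma=1$,
\[
-\log\bP[\Hole_N(1)]=\Bigl(\frac{\pi^3}{24}+o(1)\Bigr)(\log\log N)^2 .
\]
\end{theorem}

For $\sigma>1$ the hole probability stays bounded away from zero, since with positive probability $|\xi_1|>\sum_{n\ge2}|\xi_n|n^{-\sigma}$. Our second result concerns the infinite series.

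\begin{theorem}\label{thm:series}
{\rm (i)} As $\sigma\downarrow1$,
\[
-\log\bP[\Hole_\infty(\sigma)]=\Bigl(\frac{\pi^3}{24}+o(1)\Bigr)\log^2\frac1{\sigma-1}\,.
\]
{\rm (ii)} For fixed $\frac12<\sigma<1$, as $T\to\infty$,
\[
-\log\bP\bigl[F\ne0\text{ on }\{\re s>\sigma,\ |\im s|\le T\}\bigr]=(\log T)^{2-2\sigma+o(1)} .
\]
\end{theorem}

The number $\lambda=\kappa(0)=0.6243\ldots$ is the Golomb--Dickman constant. The case $\sigma=0$ of Theorem~\ref{thm:main} has a geometric counterpart.

\begin{theorem}\label{thm:volume}
Let $B_N$ be the set of $a\in\bC^N$ such that $\bigl|\sum_{n\le N}a_nn^{-\ii t}\bigr|\le1$ for all $t\in\bR$. Then
\[
c\,N^{-(1+\lambda)/2}\le(\vol B_N)^{1/(2N)}\le C\,N^{-(1+\lambda)/2},
\]
where $c$ and $C$ are positive numerical constants.
\end{theorem}

\subsection{Previous work}

\subsubsection{Gaussian Taylor series}
Sodin and Tsirelson~\cite{ST} found the order of the logarithm of the hole probability for the Gaussian entire function. Nishry~\cite{Nishry} found its asymptotics for general Gaussian entire functions. For $\sum\xi_nz^n$ in the unit disk, an exact formula is due to Peres and Vir\'ag~\cite{PV}. Buckley, Nishry, Peled and Sodin~\cite{BNPS} treated series in the disk whose variances follow a power law, and found a transition between growing and decaying variances.

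We use three devices from these works. The first is to discretize the mean-value formula for $\log|F|$ and to estimate the joint density of the resulting values through a determinant~\cite{Nishry,BNPS}. The second is to create a hole by making the constant term dominant~\cite{ST,BNPS}. The third is the comparison of Gaussian series with different variances~\cite[Section~7]{BNPS}.

\subsubsection{Zeroes of Dirichlet series}
Tur\'an~\cite{Turan} showed that the Riemann hypothesis would follow if the partial sums of $\zeta$ had no zeroes in $\{\re s>1\}$. Montgomery~\cite{Montgomery} proved that all sufficiently long partial sums do have such zeroes. The work on random Dirichlet series that we know of concerns typical behaviour: the density of zeroes~\cite{EK}, the number of real zeroes~\cite{AFM}, and the local limit near $s=\frac12$~\cite{BDIM}.

\subsubsection{Suprema of random Dirichlet polynomials}
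A theorem of Hal\'asz, extended by Queff\'elec~\cite{Queffelec}, says that for $0\le\sigma<\frac12$ and random signs, the supremum of $|\sum_{n\le N}\pm n^{-\sigma-\ii t}|$ over $t$ has order $N^{1-\sigma}/\log N$; see also Lifshits and Weber~\cite{LW}. Such estimates bound the hole probability from below only. Theorem~\ref{thm:main} shows that for $\sigma<\frac12$ the resulting bound is far from the truth. From this circle of ideas we take Bohr's passage to the polydisk~\cite{Bohr}, the grouping of terms by their largest prime factor, and the alignment of the phases of the large primes.

\subsection{Several comments}

\subsubsection{}
Let $P(n)$ be the largest prime factor of $n$, with $P(1)=1$. An equivalent form of part~(i) of Theorem~\ref{thm:main} is
\[
-\log\bP[\Hole_N(\sigma)]=\sum_{n\le N}\log_+\bigl(P(n)\,n^{-2\sigma}\bigr)+O(N).
\]
For an entire function $\sum\xi_na_nz^n$, the main term in~\cite{Nishry} is $\sum\log_+(a_n^2r^{2n})$. In our setting the variance of each term is multiplied by the arithmetic factor $P(n)$.

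\subsubsection{}
For $\frac14\le\sigma<\frac12$ we have $\kappa(\sigma)=1-2\sigma+2\sigma\log(2\sigma)$, and for $\sigma\le0$ we have $\kappa(\sigma)=\lambda-2\sigma$.

\subsubsection{}
Two questions are left unanswered. We do not describe the transition when $\sigma\uparrow\frac12$ simultaneously with $N\to\infty$. Also, part~(ii) of Theorem~\ref{thm:series} gives only the exponent. An asymptotic formula there seems to require finer information on the joint distribution of the phases $p^{-\ii t}$, $|t|\le T$.

\subsubsection*{Notation}
\begin{itemize}
\item The letters $p,q$ denote primes. Positive constants $c,C$ may change from one occurrence to the next. When $\sigma$ is fixed they may depend on it.
\item For a sequence $z=(z_p)$ and $n=\prod p^{\alpha_p}$, we write $z(n)=\prod z_p^{\alpha_p}$. A point with all $|\chi_p|=1$ is denoted by $\chi$, and $\dd\chi$ is the Haar probability measure on the torus of such points.
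\item When $N=\infty$ we assume that $\sigma>1$, except in Section~\ref{sec:strip}. We put
\[
f(z)=\sum_{n\le N}\xi_nn^{-\sigma}z(n),\qquad\text{so that}\qquad F_N(s)=f\bigl((p^{\sigma-s})_p\bigr).
\]
We discard the null event on which $\xi_1=0$ or $\sum_{n\le N}|\xi_n|n^{-\sigma}=\infty$.
\item We set
\[
f_p(z)=\sum_{\substack{n\le N\\P(n)<p}}\xi_nn^{-\sigma}z(n),\qquad
H_{p,k}(z)=\sum_{\substack{m\le N/p^k\\P(m)<p}}\xi_{p^km}\,(p^km)^{-\sigma}z(m),\qquad H_p=H_{p,1}.
\]
These functions depend only on the $z_q$ with $q<p$. If $p'$ is the prime following $p$, then $f_{p'}=f_p+\sum_{k\ge1}z_p^kH_{p,k}$. Also, $f_2=\xi_1$.
\item $\cF_p$ is the $\sigma$-algebra generated by the $\xi_n$ with $P(n)<p$.
\item $\Psi(N,x)$ is the number of $n\le N$ with $P(n)\le x$, and $y=\exp\sqrt{\log N}$.
\end{itemize}

\section{Idea of the proof}

On the hole event, $f$ has no zeroes in the open unit polydisk (Lemma~\ref{lem:lift}). In both upper bounds we expose the coefficients in the order of their largest prime factor.

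\subsection{Upper bound on the hole probability when $\sigma<\frac12$}
The polynomial $f$ has low degree in the variables attached to large primes. Since it has no zeroes, its logarithmic gradient in these variables is bounded in $\ell^1$. Averaging, we find that a weighted sum of the integrals $\int|H_p/f_p|$ is at most $1$. Thus $H_p$ must typically be smaller than $f_p$ by a factor of about $p$.

Given $\cF_p$, this is a convex restriction on the coefficients of $H_p$. Its cost depends on $f_p$ only through the mean of $\log|f_p|$ (Lemma~\ref{lem:volume}), and that mean equals $\log|\xi_1|$ for every $p$. Hence the costs for different primes can be multiplied.

\subsection{Upper bound on the hole probability when $\sigma\ge\frac12$}
We choose the phases $\chi_p$ one at a time, each time making $|f|$ as small as possible. The step at $p$ decreases $|f|$ by about $|H_p(\chi)|$, and these decrements are independent. On the hole event their sum cannot exceed $|\xi_1|$.

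\subsection{Lower bounds on the hole probability}
For every $M>0$, independence and the maximum principle give
\begin{equation}\label{eq:dominate}
\bP[\Hole_N(\sigma)]\ge e^{-M^2}\,\bP\bigl[\max_\chi|f(\chi)-\xi_1|\le M\bigr].
\end{equation}
For $\sigma\ge\frac12$ we take $M$ close to the mean of this maximum, which matches the sum of the decrements above. For $\sigma<\frac12$ we take $M$ of order $\sqrt N$, and pay for reducing the variance of the $n$-th term to about $1/P(n)$.

\section{Preliminaries}

\subsection{Functions without zeroes in a polydisk}

\begin{lemma}\label{lem:lift}
On $\Hole_N(\sigma)$, we have $f(z)\ne0$ whenever all $|z_p|<1$ and only finitely many $z_p$ are non-zero.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:lift}}:
For $\tau>0$ let $D_\tau=\{|z_p|\le p^{-\tau}\text{ for all }p\}$ and $T_\tau=\{|z_p|=p^{-\tau}\text{ for all }p\}$. These sets are compact in the product topology, and $f$ is continuous on them.

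By Kronecker's theorem, for each $\chi$ the function $\sum_{n\le N}\xi_n\chi(n)n^{-s}$ is a uniform limit on $\{\re s>\sigma\}$ of vertical translates of $F_N$. It tends to $\xi_1\ne0$ as $\re s\to+\infty$, so by Hurwitz's theorem it has no zeroes in this half-plane. Taking $s=\sigma+\tau$, we see that $f\ne0$ on each $T_\tau$.

For large $\tau$, $f$ has no zeroes in $D_\tau$. Suppose that it has a zero in some $D_\tau$, and let $\tau_0$ be the largest such $\tau$, which exists by compactness. For $\tau>\tau_0$, the maximum principle applied to $1/f$ in one variable after another gives $\min_{D_\tau}|f|=\min_{T_\tau}|f|$. Letting $\tau\downarrow\tau_0$, we get $\min_{T_{\tau_0}}|f|=0$, a contradiction. Every $z$ in the statement lies in some $D_\tau$. \hfill$\Box$

\begin{lemma}\label{lem:gradient}
Let $g$ be a polynomial of total degree at most $j$ with no zeroes in $\bD^k$. If $\max_i|z_i|\le r<1$, then
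\[
\sum_{i=1}^k\Bigl|\frac{\partial_ig(z)}{g(z)}\Bigr|\le\frac j{1-r}\,.
\]
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:gradient}}:
Let all $|v_i|=1$. The polynomial $w\mapsto g(z+wv)$ has at most $j$ roots, each of modulus at least $1-r$. Hence its logarithmic derivative at $0$, which is $\sum v_i\partial_ig(z)/g(z)$, has modulus at most $j/(1-r)$. Now maximize over $v$. \hfill$\Box$

\subsection{Averaging over rotations of a finite set}

In the next lemma we discretize the integral of $\log|\phi|$ using a set of points with a large generalized Vandermonde determinant, as is done in one variable in~\cite{Nishry}.

\begin{lemma}\label{lem:volume}
Let $\Lambda$ be a set of $k$ positive integers. For $h\in\bC^\Lambda$ write $h(\chi)=\sum_{m\in\Lambda}h_m\chi(m)$. Let $\phi$ be a continuous non-vanishing function on the torus, and let $\log A=\int\log|\phi|\dd\chi$. Then, for $b>0$,
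\[
\int_{\bC^\Lambda}\exp\Bigl(-b\int\Bigl|\frac h\phi\Bigr|\dd\chi\Bigr)\dd h\le\Bigl(\frac{2\pi e\,kA^2}{b^2}\Bigr)^k,
\]
where $\dd h$ is Lebesgue measure.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:volume}}:
By orthogonality of characters, the mean of $|\det(x_i(m))_{i\le k,\,m\in\Lambda}|^2$ over independent uniform points $x_1,\dots,x_k$ of the torus equals $k!$. Fix points for which it is at least $k!$. By invariance of $\dd\chi$,
\[
-b\int\Bigl|\frac h\phi\Bigr|\dd\chi=\int\sum_{i=1}^k\Bigl(2\log\frac A{|\phi(\chi x_i)|}-\frac bk\,\frac{|h(\chi x_i)|}{|\phi(\chi x_i)|}\Bigr)\dd\chi .
\]
By Jensen's inequality, the exponential of this is at most
\[
\int\prod_{i=1}^k\frac{A^2}{|\phi(\chi x_i)|^2}\exp\Bigl(-\frac bk\,\frac{|h(\chi x_i)|}{|\phi(\chi x_i)|}\Bigr)\dd\chi .
\]
We integrate over $h$ with $\chi$ fixed. The linear map $h\mapsto(h(\chi x_i))_{i\le k}$ has real Jacobian at least $k!$, and $\int_\bC e^{-a|w|}\dd w=2\pi/a^2$. So the integral is at most $(2\pi k^2A^2/b^2)^k/k!$. Finally, $k!\ge(k/e)^k$. \hfill$\Box$

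\subsection{Gaussian suprema}

By a Gaussian polynomial we mean a finite sum $\sum_m\eta_m\chi(m)$, where the $\eta_m$ are constant multiples of independent standard complex Gaussian variables. The distribution of its value at $\chi$ does not depend on $\chi$. The first two lemmas are classical.

\begin{lemma}[Kahane--Salem--Zygmund, {\cite[Chapter~6]{Kahane}}]\label{lem:KSZ}
If a Gaussian polynomial $g$ depends on at most $k\ge1$ variables and has degree at most $N$, where $N\ge2$, then
\[
\bE\max_\chi|g|\le C\bigl(k\log N\cdot\bE|g|^2\bigr)^{1/2}.
\]
\end{lemma}

\begin{lemma}[{\cite[Lemma~2.4.4]{HKPV}}]\label{lem:GAF}
Let $g$ be a centered Gaussian analytic function in a disk, with $\bE|g|^2\le v^2$ there. Then, with probability at least $1-Ce^{-cx^2}$, we have $|g|\le xv$ on the concentric closed disk of half the radius.
\end{lemma}

\begin{lemma}\label{lem:contraction}
For finitely many independent Gaussian polynomials $G_p$,
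\[
\bE\max_\chi\sum_p|G_p|\le\sum_p\bE|G_p|+C\,\bE\max_\chi\Bigl|\sum_pG_p\Bigr|.
\]
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:contraction}}:
We have $|w|=\frac14\int_0^{2\pi}|\re(e^{\ii\theta}w)|\dd\theta$, and $(e^{\ii\theta}G_p)_p$ is distributed as $(G_p)_p$. Hence
\[
\bE\max_\chi\sum_p\bigl(|G_p|-\bE|G_p|\bigr)\le\frac\pi2\,\bE\max_\chi\sum_p\bigl(|\re G_p|-\bE|\re G_p|\bigr).
\]
Let $(\e_p)$ be independent random signs. By symmetrization, the right-hand side is at most $\pi\,\bE\max|\sum\e_p|\re G_p||$. The contraction principle~\cite[Theorem~4.12]{LT}, applied conditionally on $(G_p)$ to the map $x\mapsto|x|$, bounds this by $2\pi\,\bE\max|\sum\e_p\re G_p|$. Finally, $(\e_pG_p)_p$ is distributed as $(G_p)_p$. \hfill$\Box$

\subsection{The largest prime factor}

We use two standard facts, both found in~\cite[Chapter~III.5]{Tenenbaum}; the second is due to Hildebrand~\cite{Hildebrand}. With $t=\log N/\log x$,
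\begin{align}
\Psi(N,x)&\le CNe^{-t/2},&&2\le x\le N,\label{eq:psi1}\\
\Psi(N,x)&=N\rho(t)\Bigl(1+O\Bigl(\frac{\log(t+1)}{\log x}\Bigr)\Bigr),&&y\le x\le N.\label{eq:psi2}
\end{align}
Also, $\rho(t)\le1/\Gamma(t+1)$. In particular,
\begin{equation}\label{eq:Nprime}
N'\stackrel{\rm def}=\frac Ny+\Psi(N,y)\le CNe^{-\frac12\sqrt{\log N}} .
\end{equation}
Call $n\in[2,N]$ \emph{regular} if $P(n)>y$ and $P(n/P(n))\le P(n)/\log^3N$, and \emph{exceptional} otherwise.

\begin{lemma}\label{lem:arith}
Fix $\sigma<\frac12$. Then, for large $N$,

\smallskip\noindent{\rm (a)} $\sum_{2\le n\le N}\log\bigl(1+\frac{\log N}{\log P(n)}\bigr)\le CN$;

\smallskip\noindent{\rm (b)} at most $N'$ integers $n\le N$ are divisible by $P(n)^2$;

\smallskip\noindent{\rm (c)} at most $CN\log\log N/\sqrt{\log N}$ integers are exceptional;

\smallskip\noindent{\rm (d)} $\sum_{n\le N}\log_+\bigl(P(n)N^{-2\sigma}\bigr)=\kappa(\sigma)N\log N+O(N)$.
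\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:arith}}:
The sum in (a) is at most $\sum_{1\le j\le\log_2N}\log(j+2)\,\Psi(N,N^{1/j})$, and \eqref{eq:psi1} applies. In (b), either $P(n)\le y$, or $p^2\mid n$ for some $p>y$. By Mertens' theorem, the number of exceptional $n$ with $P(n)>y$ is at most
\[
\sum_{p>y}\ \sum_{p/\log^3N<q\le p}\frac N{pq}\le CN\sum_{p>y}\frac{\log\log N}{p\log p}\le\frac{CN\log\log N}{\log y}\,.
\]
Together with \eqref{eq:Nprime}, this gives (c).

The sum in (d) equals $\log N\int_{2\sigma}^1\bigl(N-\Psi(N,N^u)\bigr)\dd u$. Replace $\Psi(N,N^u)$ by $N\rho(1/u)$. For $u<0$ both vanish. For $0\le u\le(\log N)^{-1/2}$ both are $O(Ne^{-\frac12\sqrt{\log N}})$. By \eqref{eq:psi2}, the remaining $u$ produce an error of at most
\[
CN\int_0^1\rho(1/u)\log(1+1/u)\,\frac{{\rm d}u}u\le CN .\eqno\Box
\]

\medskip
Since $\sum_{n\le N}\log(N/n)\le N$, replacing $N^{-2\sigma}$ by $n^{-2\sigma}$ in such sums changes them by $O(N)$. We use this without further mention.

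\subsection{Sums over primes}\label{sec:cases}

We treat three cases together, with the parameter $M$ defined as follows:
\begin{align*}
{\rm(A)}\quad&\sigma<1\text{ is fixed},\ N\to\infty,&M&=\beta(\sigma)N^{1-\sigma}/\log N;\\
{\rm(B)}\quad&\sigma=1,\ N\to\infty,&M&=\sqrt{\pi^3/24}\,\log\log N;\\
{\rm(C)}\quad&N=\infty,\ \sigma\downarrow1,&M&=\sqrt{\pi^3/24}\,\log\tfrac1{\sigma-1}.
\end{align*}
Put
\[
W(x)=\Bigl(\sum_{m\le x}m^{-2\sigma}\Bigr)^{1/2},\qquad s_p=\frac{\sqrt\pi}2\,p^{-\sigma}W(N/p),
\]
and recall that $\bE|\xi_1|=\sqrt\pi/2$. In case (A), fix $a$ with $\max(\sigma,\frac12)<a<1$. Then
\begin{equation}\label{eq:omega}
\omega(x)\stackrel{\rm def}=x^{-\sigma}W(1/x)\le Cx^{-a},\qquad0<x\le1 .
\end{equation}

\begin{lemma}\label{lem:primes}
In each of the three cases, $\sum_{p\le N}s_p=(1+o(1))M$. Moreover, there is a finite set of primes $\cP$ with $\sum_{p\in\cP}s_p=(1+o(1))M$ such that, uniformly in $p\in\cP$,
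\[
\bE|H_p(\chi)|=(1+o(1))s_p,\qquad\sum_{k\ge2}\bE|H_{p,k}(\chi)|=o(s_p).
\]
If $\sigma\ge\frac12$, then also $\sum_{p\in\cP}s_p^2=o(1)$.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:primes}}:
In case (A), $s_p=\frac{\sqrt\pi}2N^{-\sigma}\omega(p/N)$. For fixed $K$ and $N\to\infty$, the prime number theorem and \eqref{eq:omega} give
\[
\sum_{N/K<p\le N}\omega(p/N)=\frac{(1+o(1))N}{\log N}\int_{1/K}^1\omega(x)\dd x,\qquad
\sum_{p\le N/K}\omega(p/N)\le\frac{CK^{a-1}N}{\log N}\,.
\]
Letting $K\to\infty$, we get the asymptotics of both sums, with $\cP=\{p\colon N/\log N<p\le N\}$. These primes exceed $\sqrt N$, so $\bE|H_p|=s_p$ and $H_{p,k}=0$ for $k\ge2$. If $\sigma\ge\frac12$, then
\[
\sum_{p\in\cP}s_p^2\le(1+\log\log N)\sum_{p\in\cP}\frac1p=o(1).
\]

In cases (B) and (C), $W\le\pi/\sqrt6$. The sum $\sum_{p\le N}p^{-\sigma}$ equals $\log\log N+O(1)$ in the first case and $\log\frac1{\sigma-1}+O(1)$ in the second. Let $\cP$ consist of the primes in $(M,N/M]$ in case (B). In case (C), let it consist of the primes in $(M,K]$, with $K$ so large that $\sum_{p>K}p^{-\sigma}\le1$. The omitted primes contribute $o(M)$ to $\sum p^{-\sigma}$.

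For $p\in\cP$, all $m\le M$ occur in the sums defining $H_p$ and $W(N/p)$. Hence both $\bE|H_p|$ and $s_p$ equal $(1+o(1))\sqrt{\pi^3/24}\,p^{-\sigma}$. Lastly, $\bE|H_{p,k}|\le2p^{-k\sigma}$ and $\sum_{p\in\cP}s_p^2\le C/M$. \hfill$\Box$

\section{Upper bound on the hole probability for $\sigma<\frac12$}

\subsection{A deterministic inequality}

For $p\le N$ put $j(p)=[\log N/\log p]$. Thus $j(p)=j$ means that $N^{1/(j+1)}<p\le N^{1/j}$. For $j\ge1$ define the radii $r^j=(r^j_q)_q$ by
\[
r^j_q=\begin{cases}1-\frac1{j+1},&q>N^{1/(j+1)},\\[2pt]1-\frac1N,&q\le N^{1/(j+1)}.\end{cases}
\]
An integer $m\le N$ has at most $j$ prime factors exceeding $N^{1/(j+1)}$, and at most $\log_2N$ in all, counted with multiplicity. Hence
\begin{equation}\label{eq:radii}
r^j(m)\ge\Bigl(1-\frac1{j+1}\Bigr)^j\Bigl(1-\frac1N\Bigr)^{\log_2N}\ge\frac16\,.
\end{equation}
Let $E_p\in\cF_p$ be the event that $f_p$ has no zeroes in the open polydisk. By Lemma~\ref{lem:lift}, $\Hole_N(\sigma)\subset E_p$. On $E_p$ put
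\[
b_p=\int\Bigl|\frac{H_p}{f_p}\bigl(r^{j(p)}\chi\bigr)\Bigr|\dd\chi .
\]

\begin{lemma}\label{lem:budget}
On $\Hole_N(\sigma)$, we have $\sum_{p\le N}(j(p)+1)^{-4}\,b_p\le1$.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:budget}}:
Fix $j$. As a polynomial in the variables $z_q$ with $q>N^{1/(j+1)}$, $f$ has total degree at most $j$. We apply Lemma~\ref{lem:gradient} with the other variables frozen, and get
\begin{equation}\label{eq:class}
\sum_{p\colon j(p)=j}\Bigl|\frac{\partial_pf}f(r^j\chi)\Bigr|\le j(j+1)\qquad\text{for every }\chi .
\end{equation}
The function $\partial_pf/f$ is analytic in the open polydisk. Therefore, averaging its value at $r^j\chi$ over the $\chi_q$ with $q\ge p$ amounts to setting $z_q=0$ for these $q$. The result is $H_p/f_p$. Consequently, $b_p\le\int|\partial_pf/f|(r^j\chi)\dd\chi$ when $j(p)=j$.

Integrating \eqref{eq:class}, we get $\sum_{j(p)=j}b_p\le j(j+1)$. The lemma follows since $\sum_{j\ge1}j(j+1)^{-3}<1$. \hfill$\Box$

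\subsection{Completing the proof}

Let $Y_p=\exp\bigl(-N(j(p)+1)^{-4}b_p\bigr)$ on $E_p$, and $Y_p=0$ off $E_p$. By Lemma~\ref{lem:budget},
\begin{equation}\label{eq:product}
\bP[\Hole_N(\sigma)]\le e^N\,\bE\Bigl[\prod_{N^{2\sigma}<p\le N}Y_p\Bigr].
\end{equation}

Fix $p$, write $j=j(p)$, and condition on $\cF_p$. Let $\Lambda_p=\{m\le N/p\colon P(m)<p\}$. The coefficients of $\chi\mapsto H_p(r^j\chi)$ are $\xi_{pm}(pm)^{-\sigma}r^j(m)$, $m\in\Lambda_p$. They are independent of $\cF_p$, and by \eqref{eq:radii} their joint density is at most $\prod_{m\in\Lambda_p}C(pm)^{2\sigma}$. On $E_p$, the mean-value property gives
\[
\int\log|f_p(r^j\chi)|\dd\chi=\log|\xi_1| .
\]
We apply Lemma~\ref{lem:volume} with $A=|\xi_1|$, $b=N(j+1)^{-4}$ and $k=|\Lambda_p|\le N/p$, and obtain
\[
\bE[Y_p\,|\,\cF_p]\le\prod_{m\in\Lambda_p}\Bigl(C(j+1)^8\,\frac{(pm)^{2\sigma}}p\cdot\frac{|\xi_1|^2}N\Bigr).
\]

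The right-hand side depends only on $\xi_1$, and $Y_q$ is $\cF_p$-measurable for $q<p$. So we may use this estimate repeatedly in \eqref{eq:product}, starting with the largest prime. The products $pm$ run exactly once through the set
\[
\cN=\bigl\{2\le n\le N\colon P(n)>N^{2\sigma},\ P(n)^2\nmid n\bigr\}.
\]
Since $\bE\bigl[(|\xi_1|^2/N)^{|\cN|}\bigr]=|\cN|!/N^{|\cN|}\le1$, we arrive at
\[
\log\bP[\Hole_N(\sigma)]\le CN+8\sum_{n\in\cN}\log\Bigl(1+\frac{\log N}{\log P(n)}\Bigr)-\sum_{n\in\cN}\log\bigl(P(n)n^{-2\sigma}\bigr).
\]
By Lemma~\ref{lem:arith}(a), the first sum is $O(N)$. By parts (b) and (d) of that lemma and \eqref{eq:Nprime}, the second sum is $\kappa(\sigma)N\log N+O(N)$. This proves the upper bound on the probability in Theorem~\ref{thm:main}(i). \hfill$\Box$

\section{Lower bound on the hole probability for $\sigma<\frac12$}

\subsection{Reducing the variances}

Let $\theta_n=1$ for regular $n$, and $\theta_n=(\log N)^{-3}$ for exceptional $n$. For $2\le n\le N$ define $v_n>0$ by
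\[
v_n^2=\min\Bigl\{n^{-2\sigma},\ \frac{\theta_n}{P(n)}\Bigl(\frac{\log P(n)}{\log N}\Bigr)^2\Bigr\}.
\]
By parts (a), (c) and (d) of Lemma~\ref{lem:arith},
\begin{equation}\label{eq:price}
\prod_{2\le n\le N}v_n^2n^{2\sigma}\ge\exp\bigl(-\kappa(\sigma)N\log N-CN\bigr).
\end{equation}

\begin{lemma}\label{lem:reduced}
The Gaussian polynomial $g(\chi)=\sum_{2\le n\le N}\xi_nv_n\chi(n)$ satisfies $\bE\max|g|\le C\sqrt N$.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:reduced}}:
Split the indices into $O(\log N)$ blocks $Q<P(n)\le2Q$, where $Q=1,2,4,\dots$. At most $N/p$ indices have $P(n)=p$. Hence, in each block,
\[
\sum_n\frac1{P(n)}\le\sum_{p>Q}\frac N{p^2}\le\frac NQ\,.
\]
The exceptional terms of a block form a polynomial in at most $2Q$ variables, with variance at most $N/(Q\log^3N)$. By Lemma~\ref{lem:KSZ}, the mean of its maximal modulus is at most $C\sqrt N/\log N$.

The regular terms of a block, if there are any, sum to $\sum_{Q<p\le2Q}\chi_pG_p$, where
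\[
G_p(\chi)=\sum_{n\text{ regular},\ P(n)=p}\xi_nv_n\chi(n/p).
\]
By the definition of regularity, $\sum_{Q<p\le2Q}G_p$ depends on at most $2Q/\log^3N$ variables. Its variance is at most $N/Q$. So Lemmas~\ref{lem:contraction} and~\ref{lem:KSZ} give
\[
\bE\max_\chi\sum_{Q<p\le2Q}|G_p|\le\sum_{Q<p\le2Q}\frac{\log p}{\log N}\cdot\frac{\sqrt N}p+\frac{C\sqrt N}{\log N}\,.
\]
We sum over the blocks and use $\sum_{p\le N}p^{-1}\log p\le C\log N$. \hfill$\Box$

\medskip
By Lemma~\ref{lem:reduced}, there is a constant $A$ such that
\begin{equation}\label{eq:half}
\bP\bigl[\max|g|\le A\sqrt N\,\bigr]\ge\tfrac12 .
\end{equation}
We now use the comparison from~\cite[Section~7]{BNPS}. Since $v_n\le n^{-\sigma}$, the density of $\xi_nn^{-\sigma}$ is everywhere at least $v_n^2n^{2\sigma}$ times the density of $\xi_nv_n$. Therefore,
\[
\bP\bigl[\max|f-\xi_1|\le A\sqrt N\,\bigr]\ge\frac12\prod_{2\le n\le N}v_n^2n^{2\sigma}.
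\]
Together with \eqref{eq:dominate} and \eqref{eq:price}, this completes the proof of Theorem~\ref{thm:main}(i). \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:volume}}

Take $\sigma=0$. By Kronecker's theorem, $B_N$ is the set of $a$ with $\max_\chi|\sum a_n\chi(n)|\le1$. In particular, it lies in the Euclidean unit ball. Let $B'\subset\bC^{N-1}$ be its section by $\{a_1=0\}$. Then $\frac12(\bar\bD\times B')\subset B_N\subset\bar\bD\times2B'$, so it suffices to show that
\[
\log\vol B'=-(1+\lambda)N\log N+O(N).
\]
By \eqref{eq:half},
\[
\tfrac12\le(A^2N)^{N-1}\vol B'\cdot\prod_{2\le n\le N}(\pi v_n^2)^{-1},
\]
and \eqref{eq:price} yields the lower bound.

On $\sqrt NB'$, the density of $(\xi_n)_{2\le n\le N}$ is at least $\pi^{-N}e^{-N}$. So \eqref{eq:dominate} with $M=\sqrt N$ gives
\[
\bP[\Hole_N(0)]\ge\pi^{-N}e^{-2N}N^{N-1}\vol B'.
\]
The upper bound now follows from Theorem~\ref{thm:main}(i). \hfill$\Box$

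\section{Upper bound on the hole probability for $\sigma\ge\frac12$}\label{sec:upper2}

We work in any of the cases (A), (B), (C) of Section~\ref{sec:cases}, with $\sigma\ge\frac12$. Our goal is the bound $\bP[\Hole_N(\sigma)]\le\exp(-(1+o(1))M^2)$.

\subsection{Choosing the phases}

We construct a random point $\chi$ of the torus, one coordinate at a time. Suppose that the $\chi_q$, $q<p$, have been chosen and are $\cF_p$-measurable. Consider the function
\[
u_p(w)=f_p(\chi)+\sum_{k\ge1}H_{p,k}(\chi)\,w^k,\qquad|w|\le1 .
\]
Let $\chi_p$ be the point of the unit circle where $|u_p|$ is smallest. If there are several, take the one with least argument in $[0,2\pi)$. Put
\[
X_p=\Bigl(|H_p(\chi)|-\sum_{k\ge2}|H_{p,k}(\chi)|\Bigr)_+ .
\]

\begin{lemma}\label{lem:greedy}
The random variables $\xi_1,X_2,X_3,X_5,\dots$ are independent, and each $X_p$ has the distribution it would have for non-random $\chi$. On $\Hole_N(\sigma)$, we have $|\xi_1|\ge\sum_pX_p$.
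\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:greedy}}:
Given $\cF_p$, the variables $H_{p,k}(\chi)$, $k\ge1$, are independent centered complex Gaussians. Their variances are non-random because $|\chi(m)|=1$. Hence $X_p$ is independent of $\cF_p$, while $\xi_1$ and the $X_q$ with $q<p$ are $\cF_p$-measurable. This proves the first assertion.

For the second, it suffices to show that on the hole event
\begin{equation}\label{eq:step}
|u_p(\chi_p)|\le|u_p(0)|-X_p .
\end{equation}
Indeed, $u_2(0)=\xi_1$ and $u_p(\chi_p)=u_{p'}(0)$ for the next prime $p'$, so these inequalities telescope.

Replace each $\chi_q$, $q<p$, by $r\chi_q$ and let $r\uparrow1$. By Lemma~\ref{lem:lift} and Hurwitz's theorem, $u_p$ either vanishes identically or has no zeroes in $\bD$. In the first case \eqref{eq:step} is trivial.

In the second case, the minimum principle gives $|u_p(\chi_p)|=\inf_\bD|u_p|$. By Rouch\'e's theorem, $u_p(\bD)$ contains every point at distance less than $X_p$ from $u_p(0)$. None of these points is $0$. Hence $X_p\le|u_p(0)|$ and $\inf_\bD|u_p|\le|u_p(0)|-X_p$. \hfill$\Box$

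\subsection{Completing the proof}

Take $\cP$ from Lemma~\ref{lem:primes}, and put $X=\sum_{p\in\cP}X_p$ and $\mu=\bE X$. By that lemma,
\[
\mu=(1+o(1))M,\qquad\sum_{p\in\cP}\bE X_p^2\le\frac4\pi\sum_{p\in\cP}s_p^2=o(1).
\]
By Lemma~\ref{lem:greedy}, the hole probability is at most $\bP[|\xi_1|\ge X]=\bE e^{-X^2}$. Using $X^2\ge2\mu X-\mu^2$, and $e^{-x}\le1-x+\frac12x^2$ for $x\ge0$, we get
\[
\bE e^{-X^2}\le e^{\mu^2}\prod_{p\in\cP}\bE e^{-2\mu X_p}\le\exp\Bigl(-\mu^2+2\mu^2\sum_{p\in\cP}\bE X_p^2\Bigr)=e^{-(1+o(1))M^2}.\eqno\Box
\]

\section{Lower bound on the hole probability for $\sigma\ge\frac12$}

\begin{lemma}\label{lem:sup}
In each of the cases {\rm (A), (B), (C)}, $\bE\max_\chi|f-\xi_1|\le(1+o(1))M$.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:sup}}:
Write $f-\xi_1=\sum_p\chi_pG_p$, where $G_p=\sum_{n\le N,\,P(n)=p}\xi_nn^{-\sigma}\chi(n/p)$. Then $\bE|G_p|\le s_p$. We bound $|\sum_pG_p|$ by the sum of the moduli of its coefficients. Lemma~\ref{lem:contraction} then gives
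\[
\bE\max_\chi|f-\xi_1|\le\sum_{p\le N}s_p+CR,\qquad R=\sum_mm^{-\sigma}\Bigl(\sum_{P(m)\le p\le N/m}p^{-2\sigma}\Bigr)^{1/2}.
\]
For $N=\infty$ this follows by passing to the limit from the partial sums. By Lemma~\ref{lem:primes}, it remains to check that $R=o(M)$.

In case (A), only the $m$ with $mP(m)\le N$ contribute. Each of them has $P(m)\le y$ or $m\le N/y$, so there are at most $N'$ of them. The $m$-th term is at most $m^{-\sigma}W(N/m)=N^{-\sigma}\omega(m/N)$. By \eqref{eq:omega} and \eqref{eq:Nprime},
\[
R\le CN^{a-\sigma}\sum_{m\le N'}m^{-a}\le CN^{1-\sigma}(N'/N)^{1-a}=o(M).
\]
In cases (B) and (C), Mertens' theorem gives
\[
R\le C\sum_m\frac1{m\sqrt{P(m)}}\le C+C\sum_q\frac{\log q}{q^{3/2}}\le C .\eqno\Box
\]

\medskip
Fix $0<\e<\frac12$. By Lemma~\ref{lem:sup} and Markov's inequality, we eventually have
\[
\bP\bigl[\max|f-\xi_1|\le(1+\e)M\bigr]\ge\tfrac12\e .
\]
By \eqref{eq:dominate}, the hole probability is then at least $\frac12\e\exp(-(1+\e)^2M^2)$. Since $M\to\infty$ and $\e$ is arbitrary, this matches the bound of Section~\ref{sec:upper2}. Parts (ii) and (iii) of Theorem~\ref{thm:main}, and part (i) of Theorem~\ref{thm:series}, are proved. \hfill$\Box$

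\subsection{Remark}
In case (A), $f$ is an affine function of the variables $z_p$ with $p>\sqrt N$. Aligning their phases gives $\max|f|\ge\sum_{p>\sqrt N}|H_p(\chi)|$ for any fixed $\chi$. Thus Lemmas~\ref{lem:primes} and~\ref{lem:sup} also give the constant in the Gaussian version of Hal\'asz's theorem: for every fixed $\sigma<1$,
\[
\bE\sup_{t\in\bR}|F_N(\sigma+\ii t)|=(\beta(\sigma)+o(1))\,\frac{N^{1-\sigma}}{\log N}\,.
\]

\section{The hole probability in the critical strip}\label{sec:strip}

We prove Theorem~\ref{thm:series}(ii). Fix $\frac12<\sigma<1$ and $\eta>0$ with $\sigma-\eta>\frac12$ and $\sigma+3\eta<1$. In this section constants may depend on $\eta$ as well. Let $\Pi_T=\{\re s>\sigma,\ |\im s|\le T\}$. We show that, for large $T$,
\begin{equation}\label{eq:strip}
(\log T)^{(1-\eta)(2-2\sigma-6\eta)-o(1)}\le-\log\bP[F\ne0\text{ on }\Pi_T]\le C(\log T)^{2-2\sigma+2\eta}.
\end{equation}
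The theorem follows by letting $\eta\to0$.

\subsection{Upper bound on the hole probability}

\subsubsection{A model function}
Let $s_0=\sigma+2\eta$. Put $\epsilon(x)=1$ for $x\le2$ and $\epsilon(x)=-1$ for $x>2$. Since $s_0<1$, there is $b>2$ for which the entire function
\[
g(s)=\frac{\sqrt\pi}2\int_1^b\epsilon(x)\,x^{-s}\dd x
\]
vanishes at $s_0$. It does not vanish identically. So there is a circle $\gamma$ centered at $s_0$, of radius at most $\eta$, with $c_0=\min_\gamma|g|>0$.

Let $K=(\log T)^{1-\eta}$ and $k=K/\log K$. Let $\cP$ now denote the set of primes in $(K,bK]$, so that $|\cP|\le Ck$. Outside an event of probability at most $Ce^{-ck}$,
\begin{equation}\label{eq:LLN}
\sum_{p\in\cP}|\xi_p|^2\le Ck,\qquad\max_{s\in\gamma}\Bigl|\frac1k\sum_{p\in\cP}\epsilon(p/K)\,|\xi_p|\,(p/K)^{-s}-g(s)\Bigr|\le\frac{c_0}4\,.
\end{equation}
To see this, split $(1,2]$ and $(2,b]$ into a fixed number of short intervals. On each of them, count the primes by the prime number theorem, and apply Cram\'er's large deviation bound to the sums of $|\xi_p|$ and of $|\xi_p|^2$.

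\subsubsection{Choosing the height}
We need a standard quantitative form of Kronecker's theorem.

\begin{lemma}\label{lem:kronecker}
Fix an integer $\ell\ge2$. For large $T$ and any unimodular numbers $(\chi_p)_{p\in\cP}$, there is $t\in[0,T-1]$ with $\sum_{p\in\cP}|p^{-\ii t}-\chi_p|^2\le3|\cP|/\ell$.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:kronecker}}:
Denote the sum by $D(t)$. Let $\Phi(w)=\sum_{|j|<\ell}(1-|j|/\ell)w^j$ be Fej\'er's kernel, and put $V(t)=\prod_{p\in\cP}\Phi(\bar\chi_pp^{-\ii t})\ge0$. Both $V$ and $VD$ are finite exponential sums. By unique factorization, their constant terms are $1$ and $2|\cP|/\ell$.

Every other frequency is the logarithm of a ratio of two distinct positive integers not exceeding $(\prod_{p\in\cP}p)^\ell\le e^{C\ell K}$. So it has modulus at least $e^{-C\ell K}$. The moduli of the coefficients sum to at most $e^{C\ell K}$. Since $K=o(\log T)$, the means of $V$ and $VD$ over $[0,T-1]$ differ from their constant terms by $o(1)$, uniformly in $(\chi_p)$. The lemma follows. \hfill$\Box$

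\medskip
Apply the lemma with $\chi_p=\epsilon(p/K)|\xi_p|/\xi_p$, and take the least admissible $t$. Let $h(s)=\sum_{p\in\cP}\xi_pp^{-s}$. If $\ell$ is a sufficiently large constant, then \eqref{eq:LLN} and the Cauchy--Schwarz inequality give
\[
\bigl|k^{-1}K^sh(s+\ii t)-g(s)\bigr|\le\frac{c_0}2,\qquad s\in\gamma .
\]
The function $F-h$ is independent of $(\xi_p)_{p\in\cP}$, and hence of $t$. Its variance is at most $\zeta(2\sigma)$ for $\re s>\sigma$. By Lemma~\ref{lem:GAF}, outside an event of probability at most $C\exp(-ck^2K^{-2\sigma-6\eta})$,
\[
\bigl|k^{-1}K^s(F-h)(s+\ii t)\bigr|\le\frac{c_0}4,\qquad s\in\gamma .
\]
When both estimates hold, Rouch\'e's theorem shows that $F(s+\ii t)$ vanishes at some $s$ inside $\gamma$. This zero of $F$ lies in $\Pi_T$. Hence
\[
\bP[F\ne0\text{ on }\Pi_T]\le Ce^{-ck}+C\exp\bigl(-cK^{2-2\sigma-6\eta}/\log^2K\bigr).
\]
Since $2-2\sigma<1$, this gives the left inequality in \eqref{eq:strip}.

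\subsection{Lower bound on the hole probability}

Now let $K=[\log T]$. On $\Pi_T$, the terms of $F$ with $2\le n\le K$ contribute at most $\sum_{2\le n\le K}|\xi_n|n^{-\sigma}$, whose mean is at most $CK^{1-\sigma}$.

The tail $\sum_{n>K}\xi_nn^{-s}$ has variance at most $CK^{1-2\sigma+2\eta}$ for $\re s>\sigma-\eta$. Cover $\Pi_T\cap\{\re s\le2\}$ by $CT$ disks of radius $\eta/2$ with centers in this set. By Lemma~\ref{lem:GAF} and the union bound, with probability at least $\frac34$ the tail is bounded there by $CK^{\frac12-\sigma+\eta}\sqrt{\log T}$. For $\re s\ge2$ the tail is at most $\sum_{n>K}|\xi_n|n^{-2}$, which has bounded mean.

Altogether, $\sup_{\Pi_T}|F-\xi_1|\le C(\log T)^{1-\sigma+\eta}$ with probability at least $\frac12$. Independently of this event, $|\xi_1|$ exceeds the same bound with probability $\exp(-C^2(\log T)^{2-2\sigma+2\eta})$. When both events occur, $F$ has no zeroes in $\Pi_T$. This gives the right inequality in \eqref{eq:strip}, and completes the proof of Theorem~\ref{thm:series}. \hfill$\Box$

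\end{document}
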